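\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\begin{document}
\title{A note on sums of $\ell_\infty^n$ in Schlumprecht space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, directly from the definition of the norm, that
Schlumprecht space $S$ is isomorphic to
$\left(\sum_{k=1}^\infty\oplus\ \ell_\infty^{n_k}\right)_S$ whatever the
positive integers $n_k$ are.
\end{abstract}
\maketitle

The space $S$ was introduced by Th. Schlumprecht \cite{S} as an example of an
arbitrarily distortable Banach space. He later showed that it is
complementably minimal, that is, each of its infinite dimensional subspaces
contains a copy of $S$ which is complemented in $S$ (see \cite{AS}). This
raised the question whether $S$ is prime, i.e. isomorphic to all of its
infinite dimensional complemented subspaces. D. Kutzarova \cite{K} ruled out a
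natural family of possible counterexamples: for every sequence $(n_k)$ of
positive integers,
\begin{displaymath}
S\approx\Big(\sum_{k=1}^\infty\oplus\ \ell_\infty^{n_k}\Big)_S .
\end{displaymath}

Her argument rests on two substantial estimates. The first says that certain
interlaced vectors with constant coefficients, called yardsticks, span uniform
copies of $\ell_\infty^n$. It is stated without proof in \cite{K} and was
proved by Kutzarova and P.-K. Lin \cite{KL}; see \cite[Section 2.2]{FS} for
another proof and \cite{M} for other mixed Tsirelson spaces. The second is
Schlumprecht's criterion for a block basis to be equivalent to the basis of
$S$ \cite[Theorem 2.4]{AS}, which in turn needs an analysis of how the pieces
of a vector attain their norms \cite[Lemma 2.6]{AS}. Averages of yardsticks
are chosen inductively to meet the criterion, and Pe\l czy\'nski's
decomposition method finishes the proof.

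Here we write down an explicit embedding of the whole sum and bound it by one
induction (Proposition 1). This replaces both estimates and the inductive
choice. We do not use complementable minimality, $\ell_1^n$-averages, or even
the value of $\Vert e_1+\dots+e_n\Vert$.

Several ideas are borrowed. The vectors are yardsticks in the sense of
\cite{K}, \cite{KL}. The proofs in \cite{AS} already split a vector into a
head, estimated in $\ell_1$, and a tail, estimated by induction. They also use
a two-piece norm and a convergent product of constants. The comparison of
boundedly many pieces with an $\ell_p$-norm goes back to \cite{B} and
\cite{AD}. The decomposition argument in Proposition 3 is that of \cite{K},
adapted there from \cite[Proposition 6.3]{BCLT}. The saving comes from three
observations. The two-piece norm satisfies the lower estimate of $S$ with no
loss. Averaging it over translates accounts for every partial yardstick by its
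length. Finally, one sum of $\ell_p$-norms absorbs all the errors.

\medskip
We begin with the definition. Put $f(r)=\log_2(r+1)$, and write $Ex$ for the
restriction of a vector $x$ to a set $E$. The space $S$ is obtained by
completing the finitely supported sequences in the norm which satisfies
\begin{displaymath}
\Vert x\Vert=\max\Big\{\Vert x\Vert_\infty,\
\sup_{\substack{r\geq2\\E_1<\dots<E_r}}\frac1{f(r)}\sum_{s=1}^r\Vert E_sx\Vert\Big\},
\end{displaymath}
where $E_1<\dots<E_r$ are successive finite sets, possibly empty. The unit
vectors form a normalized 1-unconditional and 1-subsymmetric basis \cite{S}.
Nothing else about $S$ will be assumed. The norm of $(y_k)$ in a sum
$(\sum\oplus\ X_k)_S$ is $\Vert\sum\Vert y_k\Vert e_k\Vert$, and
$\Vert\cdot\Vert_p$ always denotes the $\ell_p$-norm.

It is convenient to index coordinates by real numbers. From now on a
\emph{vector} is a finitely supported function $x=\sum x(t)e_t$ on
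$\mathbb R$, and $\Vert x\Vert$ is the norm in $S$ of its nonzero values read
from left to right. By subsymmetry, if $D\subset\mathbb R$ is order isomorphic
to $\mathbb N$, then the completion of the vectors supported in $D$ is
isometric to $S$.

Intervals of $\mathbb R$ may be empty, degenerate or unbounded. We write $|E|$
for the length of $E$, and $\Delta_k=[k,k+1)$ for $k\in\mathbb N$. An
\emph{$r$-partition} of an interval $E$ is a splitting of $E$ into $r$
disjoint intervals $E_1,\dots,E_r$, listed from left to right. For every such
partition the definition gives
\begin{equation}\label{lower}
\sum_{s=1}^r\Vert E_sx\Vert\leq f(r)\Vert Ex\Vert .
\end{equation}
If $\Vert Ex\Vert>\Vert Ex\Vert_\infty$, then equality holds for some
partition with $r\geq2$, which we call \emph{norming}. Indeed, the supremum
defining $\Vert Ex\Vert$ is attained, since each $r$ contributes finitely many
values, all at most $\Vert Ex\Vert_1/f(r)$. The sets which attain it may be
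enlarged to a partition. As $f(r)>1$, each piece $E_sx$ in a norming partition
has strictly smaller support than $Ex$.

We need three elementary facts. The first is well known (see \cite{AS}).

\medskip
{\bf Statement 1.} For every vector $x$ we have
$\big\Vert\sum_{k}\Vert\Delta_kx\Vert e_k\big\Vert\leq\Vert x\Vert$.

\begin{proof}
Let $v=\sum_k\Vert\Delta_kx\Vert e_k$, and use induction on the size of its
support. The case $\Vert v\Vert=\Vert v\Vert_\infty$ is clear. Otherwise take
an $r$-partition $(E_s)$ of $\mathbb R$ which is norming for $v$. The vectors
$x_s=\sum_{k\in E_s\cap\mathbb N}\Delta_kx$ are successive pieces of $x$, so
the induction hypothesis gives
$f(r)\Vert v\Vert=\sum\Vert E_sv\Vert\leq\sum\Vert x_s\Vert\leq f(r)\Vert x\Vert$.
\end{proof}

Define the \emph{two-piece norm} by
$\tn{x}=\max(\Vert E'x\Vert+\Vert E''x\Vert)$, where $(E',E'')$ runs through
the 2-partitions of $\mathbb R$.

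\medskip
{\bf Statement 2.} If $(E_s)$ is an $r$-partition of $E$, then
\begin{displaymath}
\sum_{s=1}^r\tn{E_sx}\leq f(r)\,\tn{Ex}
\qquad\text{and}\qquad
\sum_{s=1}^r\tn{E_sx}\leq(1+f(r))\Vert Ex\Vert .
\end{displaymath}

\begin{proof}
The sum on the left equals $\sum_{s=1}^{2r}\Vert G_sx\Vert$ for some
$2r$-partition $(G_s)$ of $E$. For the first inequality apply \eqref{lower} to
$G_1,\dots,G_r$ and to $G_{r+1},\dots,G_{2r}$ separately, and add. For the
second apply it to all $2r$ intervals, and use $f(2r)\leq1+f(r)$.
\end{proof}

For $j\geq1$ let $r_j=2^{2^j}$, and define $p_j$ by $1/p_j=1-j2^{-j}$.

\medskip
{\bf Statement 3.} If $2\leq r\leq r_j$ and $(E_s)$ is an $r$-partition of
$E$, then
\begin{displaymath}
\sum_{s=1}^r\Vert E_sx\Vert_{p_j}\leq f(r)\Vert Ex\Vert_{p_j}.
\end{displaymath}

\begin{proof}
Let $\theta=j2^{-j}\leq1/2$. By H\"older's inequality it suffices to show that
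$r^\theta\leq f(r)$. For $r=2,3$ we have $\sqrt r\leq f(r)$. For $r\geq4$ the
number $t=\log_2r$ lies in $[2,2^j]$. The convex function $2^{\theta t}-t$ is
nonpositive at both ends of this interval, so $r^\theta\leq t\leq f(r)$.
\end{proof}

Now fix positive integers $(n_k)$ and put
$Y=(\sum_k\oplus\ \ell_\infty^{n_k})_S$. Split $\mathbb N$ into consecutive
sets $I_1<I_2<\cdots$ with $n_1,n_2,\dots$ elements, and let $k(j)=k$ for
$j\in I_k$. We regard the elements of $Y$ as scalar sequences $b=(b_j)$, with
\begin{displaymath}
\Vert b\Vert_Y=\Big\Vert\sum_k\max_{j\in I_k}|b_j|\,e_k\Big\Vert .
\end{displaymath}
Divide $\Delta_{k(j)}$ into $m_j=r_j^2$ equal intervals, let $F_j$ be the set
of their midpoints, and put
\begin{displaymath}
u_j=\frac{2^j}{m_j}\sum_{t\in F_j}e_t .
\end{displaymath}
The points of $F_j$ have denominator $2m_j$ in lowest terms, so the sets $F_j$
are disjoint. Their union $D$ is order isomorphic to $\mathbb N$, and we
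identify $S$ with the completion of the vectors supported in $D$.

Since $m_j^{j2^{-j}}=4^j$, we have
\begin{equation}\label{small}
\Vert u_j\Vert_{p_j}=2^{-j}.
\end{equation}
If an interval $E$ contains $n\geq1$ points of $F_j$, then
$n\leq m_j|E\cap\Delta_{k(j)}|+1$ and $2^j/m_j\leq\Vert Eu_j\Vert_{p_j}$.
Hence, for every interval $E$,
\begin{equation}\label{mass}
\Vert Eu_j\Vert_1\leq2^j|E\cap\Delta_{k(j)}|+\Vert Eu_j\Vert_{p_j}.
\end{equation}

\medskip
{\bf Proposition 1.} For every finitely supported $b$ we have
$\Vert\sum_jb_ju_j\Vert\leq12\Vert b\Vert_Y$.

\begin{proof}
Assume that $\Vert b\Vert_Y=1$, and let $a_k=\max_{j\in I_k}|b_j|\leq1$. For
$0\leq t<1$ the vector $a^t=\sum_ka_ke_{k+t}$ has norm one. For an interval
$E$ set
\begin{displaymath}
M(E)=\int_0^1\Vert Ea^t\Vert\,dt,\qquad N(E)=\int_0^1\tn{Ea^t}\,dt .
\end{displaymath}
The integrands are step functions, and $M(E)$ increases with $E$. From the
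definitions, and by integrating Statement 2, we get
\begin{enumerate}
\item[(a)] $M(E)=N(E)=a_k|E|$ if $E\subset\Delta_k$;
\item[(b)] $M(E')+M(E'')\leq N(E)\leq N(E')+N(E'')$ for a 2-partition
$(E',E'')$ of $E$;
\item[(c)] $\sum_sN(E_s)\leq f(r)N(E)$ and $\sum_sN(E_s)\leq(1+f(r))M(E)$ for
an $r$-partition $(E_s)$ of $E$.
\end{enumerate}
Put
\begin{displaymath}
x_j=\sum_{i\geq j}b_iu_i,\qquad
R_j(E)=\sum_{i\geq j}\Vert Eu_i\Vert_{p_i},\qquad
C_j=2\prod_{i\geq j}(1+2^{-i}).
\end{displaymath}
We claim that for all $j\geq1$ and all intervals $E$,
\begin{equation}\label{claim}
\Vert Ex_j\Vert\leq C_jN(E)+R_j(E).
\end{equation}
The proposition follows on taking $j=1$ and $E=\mathbb R$, because
$C_1\leq2e$, $N(\mathbb R)\leq2$, and $R_1(\mathbb R)=1$ by \eqref{small}.

We prove \eqref{claim}, for all $j$ and $E$ together, by induction on the size
of the support of $Ex_j$. If $\Vert Ex_j\Vert=\Vert Ex_j\Vert_\infty$, then
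this number is at most $R_j(E)$, since the $u_i$ are disjointly supported and
$|b_i|\leq1$. Otherwise let $(E_s)$ be a norming $r$-partition:
\begin{displaymath}
\Vert Ex_j\Vert=\frac1{f(r)}\sum_{s=1}^r\Vert E_sx_j\Vert .
\end{displaymath}
If $r\leq r_j$, apply the induction hypothesis to each $E_sx_j$ and add. The
first inequality in (c) and Statement 3 give \eqref{claim}.

Suppose then that $r_l<r\leq r_{l+1}$ with $l\geq j$, so that $f(r)\geq2^l$.
Let $k=k(l)$, and cut $E$ into $E'=E\cap(-\infty,k+1)$ and
$E''=E\cap[k+1,\infty)$. By (a),
\begin{equation}\label{left}
a_{k(i)}|E\cap\Delta_{k(i)}|\leq M(E')\qquad\text{for }i\leq l .
\end{equation}
We estimate the head $x_j-x_{l+1}$ in $\ell_1$. By \eqref{mass}, \eqref{left}
and $\sum_{i\leq l}2^{i-l}\leq2$,
\begin{equation}\label{head}
\begin{split}
\frac1{f(r)}\sum_s\Vert E_s(x_j-x_{l+1})\Vert
&\leq2^{-l}\sum_{i=j}^la_{k(i)}\Vert Eu_i\Vert_1\\
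&\leq2M(E')+R_j(E)-R_{l+1}(E).
\end{split}
\end{equation}
The tail $x_{l+1}$ is supported in $[k,\infty)$, and $E_sx_{l+1}$ has smaller
support than $Ex_j$. The induction hypothesis for the interval
$E_s\cap[k,\infty)$, followed by (b) and (a), gives
\begin{displaymath}
\Vert E_sx_{l+1}\Vert\leq
C_{l+1}\big(a_k|E_s\cap\Delta_k|+N(E_s\cap E'')\big)+R_{l+1}(E_s).
\end{displaymath}
Sum over $s$. To the three terms apply, respectively, \eqref{left}, the second
inequality in (c), and Statement 3 (recall that $r\leq r_{l+1}$). We obtain
\begin{equation}\label{tail}
\frac1{f(r)}\sum_s\Vert E_sx_{l+1}\Vert\leq
2^{-l}C_{l+1}M(E')+C_lM(E'')+R_{l+1}(E),
\end{equation}
because $f(r)\geq2^l$ and $(1+2^{-l})C_{l+1}=C_l$. As $C_{l+1}\geq2$, we also
have $2+2^{-l}C_{l+1}\leq C_l$. Adding \eqref{head} and \eqref{tail} and using
(b), we conclude that
\begin{displaymath}
\Vert Ex_j\Vert\leq C_l\big(M(E')+M(E'')\big)+R_j(E)\leq C_jN(E)+R_j(E).
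\qedhere
\end{displaymath}
\end{proof}

\medskip
{\bf Proposition 2.} The space $Y$ is 36-isomorphic to a 36-complemented
subspace of $S$.

\begin{proof}
By Proposition 1, $Jb=\sum b_ju_j$ defines an operator $J:Y\to S$ with
$\Vert J\Vert\leq12$. For a vector $x$ supported in $D$ put
$(Qx)_j=2^{-j}\sum_{t\in F_j}x(t)$. Applying \eqref{lower} to the division of
$\Delta_{k(j)}$ into $m_j$ equal intervals, we get
\begin{displaymath}
|(Qx)_j|\leq2^{-j}f(m_j)\Vert\Delta_{k(j)}x\Vert\leq3\Vert\Delta_{k(j)}x\Vert .
\end{displaymath}
By Statement 1, $Q$ extends to an operator from $S$ to $Y$ with
$\Vert Q\Vert\leq3$. Since the $F_j$ are disjoint, $QJ$ is the identity of
$Y$. Thus $J$ is an embedding and $JQ$ is a projection onto its range, with
the stated constants.
\end{proof}

The theorem now follows by the decomposition method.

\medskip
{\bf Proposition 3.} For every sequence $(n_k)$ of positive integers, the
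space $Y=(\sum_{k=1}^\infty\oplus\ \ell_\infty^{n_k})_S$ is isomorphic to $S$.

\begin{proof}
Since the basis of $S$ is unconditional and subsymmetric,
\begin{displaymath}
\Big(\sum_k\oplus\ X_k\Big)_S\approx
\Big(\sum_k\oplus\ X_{2k-1}\Big)_S\oplus\Big(\sum_k\oplus\ X_{2k}\Big)_S
\end{displaymath}
for any Banach spaces $X_k$. In particular $S\approx S\oplus S$. Define
$(d_k)$ recursively by $d_{2k-1}=n_k$ and $d_{2k}=d_k$. Then
$Z=(\sum_k\oplus\ \ell_\infty^{d_k})_S$ satisfies $Z\approx Y\oplus Z$.
Proposition 2, applied to $(d_k)$, gives $S\approx Z\oplus W$ for some $W$.
Hence
\begin{displaymath}
S\approx Z\oplus W\approx Y\oplus Z\oplus W\approx Y\oplus S .
\end{displaymath}
On the other hand, keeping only the first coordinate of each
$\ell_\infty^{n_k}$ is a norm one projection of $Y$ onto an isometric copy of
$S$. So $Y\approx X\oplus S$ for some $X$, and
\begin{displaymath}
Y\approx X\oplus S\oplus S\approx Y\oplus S\approx S .\qedhere
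\end{displaymath}
\end{proof}

\medskip
{\bf Remark.} All the constants above are absolute, so the Banach--Mazur
distance from $Y$ to $S$ is bounded independently of $(n_k)$. Two special
cases of Propositions 1 and 2 give explicit forms of known results. If
$n_1=n$, then the disjointly supported vectors $u_1,\dots,u_n$ satisfy
\begin{displaymath}
\frac13\max_{j\leq n}|b_j|\leq\Big\Vert\sum_{j=1}^nb_ju_j\Big\Vert
\leq12\max_{j\leq n}|b_j|
\end{displaymath}
(compare \cite{KL}). If $n_k=1$ for all $k$, we find that successive blocks of
lengths $m_j=2^{2^{j+1}}$, with constant coefficients $2^j/m_j$, are
equivalent to the basis of $S$ (compare \cite{AS}).

\end{document}
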